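\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\rd}{\partial}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\calA}{\mathcal{A}}

\begin{document}

\title{Generalized conifolds and Ablowitz-Ladik hierarchy\\
via a pair of factorization problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki proved that the solution of the 2D Toda hierarchy attached to
a generalized conifold belongs to a generalized Ablowitz-Ladik
hierarchy. This paper gives a short, self-contained proof of that
theorem. The initial dressing operators are series in a single matrix,
up to a diagonal factor, and a scalar $q$-difference equation factorizes
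the initial Lax operators. The factors at all times are then given by a
closed formula, modelled on a known formula for the finite relativistic
Toda lattice. Their shape and their equations of motion are read off
from this formula. Zero-curvature equations and commutativity of the
reduced flows are not needed.
\end{abstract}

\begin{flushleft}
Pacs Numbers: 02.30.Ik, 11.25.Hf
\end{flushleft}

\section{Introduction}

Brini \cite{Brini10} conjectured that the local Gromov-Witten theory of
the resolved conifold is governed by the Ablowitz-Ladik hierarchy.
Brini, Carlet and Rossi \cite{BCR11} realized this hierarchy as a
rational reduction of the 2D Toda hierarchy \cite{UT84}, and Takasaki
found the same reduction in a melting crystal model \cite{Takasaki13}.
He then treated the $N$-th generalized conifold \cite{Takasaki14}. Its
open string amplitudes are encoded in a $\ZZ\times\ZZ$ matrix $U$, from
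which a factorization problem produces a solution of the Toda hierarchy.
The main theorem of \cite{Takasaki14} says that the Lax operators of
this solution are quotients
\begin{equation}
  L = B\Lambda^{1-N}C^{-1},\qquad
  \bar{L}^{-1} = DC\Lambda^{N-1}B^{-1}
\label{LLbar-BC}
\end{equation}
of matrices of the form
\begin{equation}
\begin{aligned}
  B &= \Lambda^N + b_1\Lambda^{N-1} + \cdots + b_N,\\
  C &= 1 + c_1\Lambda^{-1} + \cdots + c_N\Lambda^{-N}.
\end{aligned}
\label{BC-form}
\end{equation}
Here $\Lambda$ is the shift matrix, $b_n,c_n$ are diagonal and $D$ is a
constant. The theorem also says that $B$ and $C$ obey the modified Lax
equations of a generalized Ablowitz-Ladik hierarchy, and it gives $D$
and the initial values of $B,C$ in terms of the K\"ahler parameters.

The original proof is indirect. It first obtains (\ref{LLbar-BC}) at the
initial time by calculations in the quantum torus algebra. It then shows
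that the modified Lax equations close on the coefficients $b_n,c_n$,
that they imply Toda Lax equations and three sets of zero-curvature
equations, and that their flows therefore commute. Commutativity yields
a solution with the prescribed initial values, which is identified with
the solution coming from $U$ by uniqueness. Brini, Carlet, Romano and
Rossi \cite[Section 2.2]{BCRR17} give a more compact argument for
general rational reductions, again through zero-curvature equations and
commutativity. The later papers \cite{Takasaki15,Takasaki18} likewise
rely on the invariance of the reduction under the flows.

We shall instead write down $B$ and $C$. The factorization problem
provides a matrix $\Phi$ that conjugates the initial values of both Lax
operators to their values at time $(\bst,\bar{\bst})$. Reversing the
order of numerator and denominator in the initial Lax operators gives a
second such matrix $\Phi'$, and
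\begin{equation}
  B\Lambda^{1-N} = \Phi\,B_0\Lambda^{1-N}\,\Phi'^{-1},\qquad
  C = \Phi\,C_0\,\Phi'^{-1},
\label{formula}
\end{equation}
where $B_0,C_0$ are the initial values. The shape (\ref{BC-form})
follows from triangularity, and the modified Lax equations follow by
differentiating (\ref{formula}) once. Thus the factorization problem in
the statement of the theorem is also the only tool needed for the time
evolution.

This device has a history. Solving Toda flows by factorizing an
exponential is classical; see Symes \cite{Symes82}. Two factorizations
are used for finite matrix pencils by Watkins and Elsner \cite{WE89}.
The closest precedent of (\ref{formula}) is the solution of the open and
periodic relativistic Toda lattices recorded by Suris
\cite[Theorem 2(b)]{Suris96}. On the infinite lattice, Brini et al.\
\cite[Section 2.3]{BCRR17} express numerator and denominator through two
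pairs of dressing operators and get their shape from triangularity. They
obtain such pairs from a factorization problem under a Toeplitz
condition, which $U$ does not satisfy. Our contribution is a version of
the finite-lattice formula that holds on the infinite lattice, for both
sets of times and without such a condition, and the resulting proof of
Takasaki's theorem. No result of these papers is assumed below.

Section 2 solves the factorization problem. Section 3 computes the
initial Lax operators of the generalized conifold. Section 4 establishes
(\ref{formula}) and its consequences. Section 5 assembles the theorem.

\section{Factorization problem}

Let $\Lambda = (\delta_{i+1,j})_{i,j\in\ZZ}$ and
$\Delta = (i\delta_{ij})_{i,j\in\ZZ}$. Every $\ZZ\times\ZZ$ matrix is a
sum $\sum_n a_n\Lambda^n$ with diagonal $a_n$. We write
$(\quad)_{\ge 0}$ and $(\quad)_{<0}$ for the parts with $n\ge 0$ (upper
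triangular) and $n<0$ (strictly lower triangular).

Functions of the times $\bst = (t_1,t_2,\ldots)$ and
$\bar{\bst} = (\bar{t}_1,\bar{t}_2,\ldots)$ are formal power series, and
``initial'' refers to $\bst = \bar{\bst} = \bszero$. Let $\calA_{-}$
(respectively $\calA_{+}$) be the set of matrix-valued series in which
each Taylor coefficient contains only finitely many positive
(respectively negative) powers of $\Lambda$. Both are associative
algebras, since the entries of a product are finite sums at each order
in the times. Their intersection $\calA$ consists of the series whose
Taylor coefficients are band matrices. We put
$\xi(\bst,z) = \sum_{k\ge 1}t_kz^k$.

A pair of dressing operators $(W,\bar{W})$ consists of a lower
triangular matrix with unit diagonal and an upper triangular matrix with
invertible diagonal. Suppose that $U$ is given as the quotient
$U = W_0^{-1}\bar{W}_0$ of a time-independent pair. The factorization
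problem
\begin{equation}
  e^{\xi(\bst,\Lambda)}\,U\,e^{-\xi(\bar{\bst},\Lambda^{-1})}
  = W^{-1}\bar{W}
\label{U-problem}
\end{equation}
is then understood, as usual, as an initial value problem with data
$(W_0,\bar{W}_0)$; see \cite{Takasaki84} and
\cite[Section 2.7]{Takasaki18}. We use it in the rearranged form
\begin{equation}
  W e^{\xi(\bst,\Lambda)}W_0^{-1}
  = \bar{W}e^{\xi(\bar{\bst},\Lambda^{-1})}\bar{W}_0^{-1},
\label{W-problem}
\end{equation}
whose two sides are products in $\calA_{-}$ and in $\calA_{+}$. The Lax
operators are $L = W\Lambda W^{-1}$ and
$\bar{L} = \bar{W}\Lambda\bar{W}^{-1}$, and $L_0,\bar{L}_0$ are defined
in the same way from $W_0,\bar{W}_0$.

Formal solvability of such problems is well known
\cite{Takasaki84,Mulase84}. The following form has a short proof.

\begin{lemma}
\label{lem:Phi}
Let $K\in\calA_{-}$ and $\bar{K}\in\calA_{+}$ be independent of the
times. There is a unique $\Phi = \Phi[K,\bar{K}]\in\calA$ of the form
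\begin{equation}
  \Phi = S\,e^{\xi(\bst,K)} = \bar{S}\,e^{\xi(\bar{\bst},\bar{K})},
  \qquad S_{\ge 0} = 1,\quad \bar{S}_{<0} = 0.
\label{Phi-S}
\end{equation}
The initial values of $\Phi,S,\bar{S}$ are $1$, the matrix $\Phi$ is
invertible in $\calA$, and
\begin{equation}
  \frac{\rd\Phi}{\rd t_k} = (\Phi K^k\Phi^{-1})_{\ge 0}\,\Phi,\qquad
  \frac{\rd\Phi}{\rd\bar{t}_k} = (\Phi\bar{K}^k\Phi^{-1})_{<0}\,\Phi.
\label{Phi-eq}
\end{equation}
\end{lemma}

\begin{proof}
The conditions on $S$ and $\bar{S}$ are the $(\quad)_{\ge 0}$ and
$(\quad)_{<0}$ parts of the equation
\[
  \Phi = 1 + \Bigl(\Phi\,(1 - e^{-\xi(\bst,K)})\Bigr)_{\ge 0}
       + \Bigl(\Phi\,(1 - e^{-\xi(\bar{\bst},\bar{K})})\Bigr)_{<0}.
\]
The factors multiplying $\Phi$ on the right have no constant term. Hence
this is a recursion which determines each Taylor coefficient of $\Phi$
from those of lower degree, starting from $1$. It produces band
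matrices, because $(\calA_{-})_{\ge 0}$ and $(\calA_{+})_{<0}$ lie in
$\calA$. Since $\Phi,S,\bar{S}$ have constant term $1$, geometric series
show that $\Phi^{-1}\in\calA$ and that $S^{-1},\bar{S}^{-1}$ are
triangular of the same type as $S,\bar{S}$.

Differentiating (\ref{Phi-S}) gives
\begin{align*}
  \frac{\rd\Phi}{\rd t_k}\Phi^{-1}
  &= \frac{\rd S}{\rd t_k}S^{-1} + \Phi K^k\Phi^{-1}
   = \frac{\rd\bar{S}}{\rd t_k}\bar{S}^{-1},\\
  \frac{\rd\Phi}{\rd\bar{t}_k}\Phi^{-1}
  &= \frac{\rd S}{\rd\bar{t}_k}S^{-1}
   = \frac{\rd\bar{S}}{\rd\bar{t}_k}\bar{S}^{-1}
     + \Phi\bar{K}^k\Phi^{-1}.
\end{align*}
The terms containing $S$ are strictly lower triangular, and those
containing $\bar{S}$ are upper triangular. In each line, take the
$(\quad)_{\ge 0}$ part from the middle expression and the $(\quad)_{<0}$
part from the last one. This gives (\ref{Phi-eq}).
\end{proof}

\begin{proposition}
\label{prop:Toda}
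The problem (\ref{W-problem}) has a unique solution $(W,\bar{W})$, and
its initial value is $(W_0,\bar{W}_0)$. The Lax operators are
\begin{equation}
  L = \Phi L_0\Phi^{-1},\quad \bar{L} = \Phi\bar{L}_0\Phi^{-1},
  \qquad \Phi = \Phi[L_0,\bar{L}_0^{-1}],
\label{L-Phi}
\end{equation}
and they satisfy the Lax equations of the Toda hierarchy:
\[
  \frac{\rd M}{\rd t_k} = [(L^k)_{\ge 0},M],\quad
  \frac{\rd M}{\rd\bar{t}_k} = [(\bar{L}^{-k})_{<0},M],
  \qquad M = L,\bar{L}.
\]
\end{proposition}

\begin{proof}
The common value of the two sides of (\ref{W-problem}) must lie in
$\calA$. The substitution $W = SW_0$, $\bar{W} = \bar{S}\bar{W}_0$
therefore turns (\ref{W-problem}) into (\ref{Phi-S}) with $K = L_0$ and
$\bar{K} = \bar{L}_0^{-1}$. Thus the unique solution is
\begin{equation}
  W = \Phi W_0e^{-\xi(\bst,\Lambda)},\qquad
  \bar{W} = \Phi\bar{W}_0e^{-\xi(\bar{\bst},\Lambda^{-1})}.
\label{W-Phi}
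\end{equation}
This gives (\ref{L-Phi}), and (\ref{Phi-eq}) then gives the Lax
equations.
\end{proof}

\begin{remark}
Differentiating (\ref{W-Phi}) gives the Sato equations
\[
\begin{aligned}
  \rd_{t_k}W &= -(L^k)_{<0}W, &
  \rd_{\bar{t}_k}W &= (\bar{L}^{-k})_{<0}W,\\
  \rd_{t_k}\bar{W} &= (L^k)_{\ge 0}\bar{W}, &
  \rd_{\bar{t}_k}\bar{W} &= -(\bar{L}^{-k})_{\ge 0}\bar{W}.
\end{aligned}
\]
They determine all Taylor coefficients of $W,\bar{W}$ from
$W_0,\bar{W}_0$. So (\ref{W-problem}) defines the same solution that
\cite{Takasaki14} associates with (\ref{U-problem}).
\end{remark}

\section{Initial values of dressing and Lax operators}

Fix $N\ge 1$, $0<q<1$ and non-zero K\"ahler parameters
$Q_1,\ldots,Q_{2N-1}$. The matrix of the $N$-th generalized conifold is,
by definition,
\begin{equation}
  U = q^{\Delta^2/2}\,G\,Q_1^\Delta\,G'\,Q_2^\Delta\,
      G\,Q_3^\Delta\,G'\cdots G\,Q_{2N-1}^\Delta\,G'\,q^{-\Delta^2/2},
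\label{U-def}
\end{equation}
where the $2N$ blocks alternate between
\begin{align*}
  G &= \Gamma_{-}(q^{-\rho})\Gamma_{+}(q^{-\rho})
     = \prod_{i\ge 1}(1 - q^{i-1/2}\Lambda^{-1})^{-1}
       \prod_{i\ge 1}(1 - q^{i-1/2}\Lambda)^{-1},\\
  G' &= \Gamma'_{-}(q^{-\rho})\Gamma'_{+}(q^{-\rho})
     = \prod_{i\ge 1}(1 + q^{i-1/2}\Lambda^{-1})
       \prod_{i\ge 1}(1 + q^{i-1/2}\Lambda).
\end{align*}
We write $Q^{(m)} = Q_1\cdots Q_{m-1}$, $Q^{(1)} = 1$, $Q = Q^{(2N)}$
and $(x;q)_\infty = \prod_{i\ge 0}(1 - q^ix)$.

All calculations become scalar ones in terms of
\[
  X = q^\Delta\Lambda^{-1}.
\]
Comparing matrix entries, one finds for any constant $a\ne 0$ that
\begin{equation}
  q^{\Delta^2/2}\Lambda^{-1}q^{-\Delta^2/2} = q^{-1/2}X,\qquad
  a^\Delta Xa^{-\Delta} = aX,\qquad
  \Lambda X\Lambda^{-1} = qX.
\label{X-rel}
\end{equation}
By the first relation, conjugation by $q^{\Delta^2/2}$ sends $G$ to
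$1/\theta(X)$ and $G'$ to $\theta(-X)$, where
$\theta(x) = (x;q)_\infty(q/x;q)_\infty$. By the second, moving all
$Q_n^\Delta$ to the right end replaces $X$ by $Q^{(m)}X$ in the $m$-th
block. Collecting the lower triangular factors on the left, we
obtain\footnote{As in \cite{Takasaki14}, this reordering of commuting
factors is how (\ref{U-def}) is presented as a quotient. It is an exact
identity of matrices over $\CC((q^{1/2}))$ if $q^{1/2}$ is regarded as
an indeterminate. The factors $W_0,\bar{W}_0$ are defined for every
$0<q<1$, and only they are used afterwards.}
\begin{equation}
  U = W_0^{-1}\bar{W}_0,\qquad
  W_0 = w(X),\qquad \bar{W}_0 = \bar{w}(X)Q^\Delta,
\label{W0}
\end{equation}
where
\[
  w(x) = \prod_{n=1}^N
    \frac{(Q^{(2n-1)}x;q)_\infty}{(-Q^{(2n)}x;q)_\infty},\qquad
  \bar{w}(x) = \prod_{n=1}^N
    \frac{(-q/(Q^{(2n)}x);q)_\infty}{(q/(Q^{(2n-1)}x);q)_\infty}.
\]
These are power series in $x$ and in $x^{-1}$, respectively, with
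constant term $1$. Hence $(W_0,\bar{W}_0)$ is a pair of dressing
operators.

From now on, for matrices of the form (\ref{BC-form}) with $b_N$
invertible, $B^{-1}$ is the inverse in $\calA_{+}$ and $C^{-1}$ is the
inverse in $\calA_{-}$. This is the convention of \cite{Takasaki14}.

\begin{proposition}
\label{prop:initial}
The Lax operators of the pair (\ref{W0}) are
$L_0 = B_0\Lambda^{1-N}C_0^{-1}$ and
$\bar{L}_0^{-1} = DC_0\Lambda^{N-1}B_0^{-1}$, where
\begin{equation}
\begin{gathered}
  B_0 = \prod_{n=1}^N(1 - Q^{(2n-1)}q^\Delta\Lambda^{-1})\cdot\Lambda^N,
  \qquad
  C_0 = \prod_{n=1}^N(1 + Q^{(2n)}\Lambda^{-1}q^\Delta),\\
  D = (-1)^NQ_2Q_4\cdots Q_{2N-2}.
\end{gathered}
\label{BCD0}
\end{equation}
\end{proposition}

\begin{proof}
Put $\beta(x) = \prod_{n=1}^N(1 - Q^{(2n-1)}x)$ and
$\gamma(x) = \prod_{n=1}^N(1 + Q^{(2n)}x)$. Then
$B_0 = \beta(X)\Lambda^N$ and $C_0 = \gamma(q^{-1}X)$ have the form
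(\ref{BC-form}) with $b_N$ invertible. The identity
$(x;q)_\infty = (1-x)(qx;q)_\infty$ gives
\begin{equation}
  \frac{w(x)}{w(qx)} = \frac{\beta(x)}{\gamma(x)},\qquad
  \frac{\bar{w}(qx)}{\bar{w}(x)}
  = \prod_{n=1}^N\frac{1 + 1/(Q^{(2n)}x)}{1 - 1/(Q^{(2n-1)}x)}
  = \frac{D}{Q}\,\frac{\gamma(x)}{\beta(x)},
\label{q-diff}
\end{equation}
because $\prod_n(-Q^{(2n-1)}/Q^{(2n)}) = \prod_n(-1/Q_{2n-1}) = D/Q$.
Substituting $X$ for $x$ defines homomorphisms $\CC((x))\to\calA_{-}$
and $\CC((x^{-1}))\to\calA_{+}$, and $\Lambda f(X) = f(qX)\Lambda$ by
(\ref{X-rel}). Using also
$Q^\Delta\Lambda^{-1}Q^{-\Delta} = Q\Lambda^{-1}$, we get
\begin{align*}
  L_0 &= w(X)w(qX)^{-1}\Lambda
       = \beta(X)\,\Lambda\,\gamma(q^{-1}X)^{-1},\\
  \bar{L}_0^{-1} &= Q\Lambda^{-1}\bar{w}(qX)\bar{w}(X)^{-1}
       = D\,\gamma(q^{-1}X)\,\Lambda^{-1}\beta(X)^{-1}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The formulas (\ref{W0}) and (\ref{BCD0}) are those of
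\cite{Takasaki14}; we have only shortened their derivation. Scalar
equations like (\ref{q-diff}) are familiar from quantum mirror curves of
strip geometries, see for instance \cite{TN17}.
\end{remark}

\section{Solution of generalized Ablowitz-Ladik hierarchy}

The generalized Ablowitz-Ladik hierarchy \cite{Takasaki14} is the
following system of modified Lax equations for matrices of the form
(\ref{BC-form}):
\begin{equation}
\begin{aligned}
  \frac{\rd B}{\rd t_k} &= P_kB - BT_k, &\qquad
  \frac{\rd B}{\rd\bar{t}_k} &= \bar{P}_kB - B\bar{T}_k,\\
  \frac{\rd C}{\rd t_k} &= P_kC - CR_k, &
  \frac{\rd C}{\rd\bar{t}_k} &= \bar{P}_kC - C\bar{R}_k.
\end{aligned}
\label{BC-eq}
\end{equation}
With the abbreviations $A = B\Lambda^{1-N}$ and
$A^{-1} = \Lambda^{N-1}B^{-1}\in\calA_{+}$, the coefficients are
\[
\begin{aligned}
  P_k &= \bigl((AC^{-1})^k\bigr)_{\ge 0}, &\qquad
  \bar{P}_k &= \bigl((DCA^{-1})^k\bigr)_{<0},\\
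  R_k &= \bigl((C^{-1}A)^k\bigr)_{\ge 0}, &
  \bar{R}_k &= \bigl((DA^{-1}C)^k\bigr)_{<0},\\
  T_k &= \bigl((\Lambda^{1-N}C^{-1}B)^k\bigr)_{\ge 0}, &
  \bar{T}_k &= \bigl((DB^{-1}C\Lambda^{N-1})^k\bigr)_{<0}.
\end{aligned}
\]
(Our $T_k,\bar{T}_k$ are called $Q_k,\bar{Q}_k$ in \cite{Takasaki14}.)
Conjugation by $\Lambda$ commutes with both projections, so
$T_k = \Lambda^{1-N}R_k\Lambda^{N-1}$ and
$\bar{T}_k = \Lambda^{1-N}\bar{R}_k\Lambda^{N-1}$. Hence (\ref{BC-eq})
is equivalent to
\begin{equation}
  \frac{\rd Y}{\rd t_k} = P_kY - YR_k,\quad
  \frac{\rd Y}{\rd\bar{t}_k} = \bar{P}_kY - Y\bar{R}_k,
  \qquad Y = A,C.
\label{AC-eq}
\end{equation}
Two applications of Lemma \ref{lem:Phi} solve this system for arbitrary
initial values.

\begin{proposition}
\label{prop:solution}
Let $D$ be a constant, and let $B_0,C_0$ be time-independent matrices of
the form (\ref{BC-form}) with $b_N$ invertible. Put
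$A_0 = B_0\Lambda^{1-N}$ and
\[
\begin{aligned}
  K &= A_0C_0^{-1}, &\quad \bar{K} &= DC_0A_0^{-1}, &\quad
  \Phi &= \Phi[K,\bar{K}],\\
  K' &= C_0^{-1}A_0, & \bar{K}' &= DA_0^{-1}C_0, &
  \Phi' &= \Phi[K',\bar{K}'].
\end{aligned}
\]
Define
\begin{equation}
  A = \Phi A_0\Phi'^{-1},\qquad C = \Phi C_0\Phi'^{-1},\qquad
  B = A\Lambda^{N-1}.
\label{AC-def}
\end{equation}
Then $B,C$ have the form (\ref{BC-form}) with $b_N$ invertible, take the
initial values $B_0,C_0$, and satisfy (\ref{BC-eq}). Moreover,
\begin{equation}
  AC^{-1} = \Phi K\Phi^{-1},\qquad DCA^{-1} = \Phi\bar{K}\Phi^{-1}.
\label{quotients}
\end{equation}
\end{proposition}

\begin{proof}
Let $S,\bar{S}$ and $S',\bar{S}'$ be the triangular factors of $\Phi$
and $\Phi'$ in (\ref{Phi-S}). For both $Y_0 = A_0$ and $Y_0 = C_0$, the
definitions give
\[
  KY_0 = Y_0K' \quad\text{in } \calA_{-},\qquad
  \bar{K}Y_0 = Y_0\bar{K}' \quad\text{in } \calA_{+}.
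\]
The exponentials in (\ref{Phi-S}) therefore cancel from
$\Phi Y_0\Phi'^{-1}$. Computing this element of $\calA$ first in
$\calA_{-}$ and then in $\calA_{+}$, we find
\begin{equation}
  \Phi Y_0\Phi'^{-1} = S\,Y_0\,S'^{-1} = \bar{S}\,Y_0\,\bar{S}'^{-1}.
\label{two-sided}
\end{equation}
By the middle expression, this matrix has the same highest term in
$\Lambda$ as $Y_0$. By the last expression, it contains no power of
$\Lambda$ lower than those of $Y_0$. Thus $A$ runs from $\Lambda$ down
to $\Lambda^{1-N}$ and $C$ runs from $1$ down to $\Lambda^{-N}$, both
with leading coefficient $1$. This is (\ref{BC-form}). Since $\Phi$ and
$\Phi'$ are initially $1$, the initial values are $B_0,C_0$. In
particular, $b_N$ is an invertible power series.

Next, $C^{-1} = \Phi'C_0^{-1}\Phi^{-1}$ in $\calA_{-}$ and
$A^{-1} = \Phi'A_0^{-1}\Phi^{-1}$ in $\calA_{+}$. This gives
(\ref{quotients}), and also
\[
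  C^{-1}A = \Phi'K'\Phi'^{-1},\qquad DA^{-1}C = \Phi'\bar{K}'\Phi'^{-1}.
\]
Consequently, the equations (\ref{Phi-eq}) for $\Phi$ and $\Phi'$ read
\[
  \frac{\rd\Phi}{\rd t_k} = P_k\Phi,\quad
  \frac{\rd\Phi}{\rd\bar{t}_k} = \bar{P}_k\Phi,\quad
  \frac{\rd\Phi'}{\rd t_k} = R_k\Phi',\quad
  \frac{\rd\Phi'}{\rd\bar{t}_k} = \bar{R}_k\Phi'.
\]
Differentiating (\ref{AC-def}) now yields (\ref{AC-eq}).
\end{proof}

\begin{remark}
The proof never multiplies a general element of $\calA_{-}$ by one of
$\calA_{+}$. It passes between the two algebras only through elements of
$\calA$. The matrices $\Phi,\Phi'$ are invertible in $\calA$, so their
inverses agree in $\calA_{-}$ and $\calA_{+}$. This is not so for $B$
and $C$, which is why (\ref{LLbar-BC}) does not force $L = D\bar{L}$.
\end{remark}

\section{Conclusion}

The three propositions combine into the main theorem of
\cite{Takasaki14}.

\begin{theorem}
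For the matrix $U$ of (\ref{U-def}), the factorization problem
(\ref{U-problem}) defines a solution of the 2D Toda hierarchy. At all
times, its Lax operators are
\[
  L = B\Lambda^{1-N}C^{-1},\qquad \bar{L}^{-1} = DC\Lambda^{N-1}B^{-1},
\]
where $B,C$ have the form (\ref{BC-form}) and solve the generalized
Ablowitz-Ladik hierarchy (\ref{BC-eq}). The constant $D$ and the values
of $B,C$ at $\bst = \bar{\bst} = \bszero$ are given by (\ref{BCD0}).
\end{theorem}

\begin{proof}
Proposition \ref{prop:Toda}, applied to (\ref{W0}), gives the solution
of the Toda hierarchy. Apply Proposition \ref{prop:solution} to the data
(\ref{BCD0}). By Proposition \ref{prop:initial}, $K = L_0$ and
$\bar{K} = \bar{L}_0^{-1}$, so the same $\Phi$ occurs in (\ref{L-Phi})
and (\ref{quotients}). Hence $L = AC^{-1}$ and
$\bar{L}^{-1} = DCA^{-1}$. The other assertions are part of Proposition
\ref{prop:solution}.
\end{proof}

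We close with three comments on the argument.

\paragraph{1.}
In \cite{Takasaki14}, commutativity of the flows (\ref{BC-eq}) is proved
in order to know that a simultaneous solution exists. Formula
(\ref{AC-def}) exhibits such a solution through every initial point, so
that step is no longer needed. The identity (\ref{two-sided}) replaces
the verification that the equations close on $b_n,c_n$. Nor do two
solutions of the Toda hierarchy have to be compared, since $B$, $C$, $L$
and $\bar{L}$ are built from the same $\Phi$.

\paragraph{2.}
The Toeplitz criterion of \cite[Section 2.3]{BCRR17} cannot be used in
place of Proposition \ref{prop:solution}. By (\ref{W0}), $U$ is a
Laurent series in $X$ times $Q^\Delta$, so (\ref{X-rel}) gives
$U_{i+1,j+1} = Qq^{i-j}U_{ij}$. For positive K\"ahler parameters no
entry of $U$ vanishes, and $U$ is not a Toeplitz matrix even when
$N = 1$.

\paragraph{3.}
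The order of the blocks in (\ref{U-def}) enters only through the
constants $Q^{(m)}$. Suppose that $N$ blocks $G$ and $N$ blocks $G'$ are
arranged in any order, at the sets of positions $I$ and $J$. The same
proof then applies with
\[
  \beta(x) = \prod_{m\in I}(1 - Q^{(m)}x),\quad
  \gamma(x) = \prod_{m\in J}(1 + Q^{(m)}x),\quad
  D = (-1)^NQ\,\frac{\prod_{m\in I}Q^{(m)}}{\prod_{m\in J}Q^{(m)}}.
\]

\end{document}
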